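\documentclass[aps,prl]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Leading Resonance and the Lifetime of Normal Transport in Area-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Normal transport is established rigorously for noiseless radial twist maps with a nonlinear periodic rotation number. For kick strength $K$ and twist $c$, a leading resonance governs the $p$th cumulant of the action during $(Kc)^{1/(p-1)-\epsilon}$ iterations, and this exponent is optimal for every even $p$. In particular, the high stochasticity diffusion formula of Venegeroles holds, together with a central limit theorem, up to time $(Kc)^{1-\epsilon}$. At infinite time the formula fails on a large set of parameters. The diffusion coefficient of the Harper map is infinite for every $K>\pi$ if $c$ is a multiple of $2\pi$. For almost every $c$ it is infinite for a positive proportion of all $K$, and the proportion tends to one as $c\to0$.
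\end{abstract}

\maketitle

The action of a strongly kicked rotor is expected to perform a random walk \cite{Chirikov}. Corrections to its diffusion coefficient $D$ were computed by Rechester and White \cite{RW} and later related to the Pollicott-Ruelle resonances of the evolution operator \cite{PR,KF}. Venegeroles \cite{V} extended this approach to general radial twist maps. He expressed the leading resonance and $D$ as series of memory functions, and predicted that a nonlinear rotation number keeps $D$ away from its quasilinear value however strong the kicks are. Angular resonances and the Burnett coefficient were then treated in the same way \cite{V2,VS}. Leboeuf had earlier studied diffusion and accelerator modes in the Harper map \cite{Leboeuf}. These calculations are formal, and $D$ diverges whenever a stable accelerator mode is present \cite{KRW}. Rigorous results are scarcer. Blumenthal, De Simoi and Zhang proved a central limit theorem for the standard map over $o(K^{1/4})$ iterations \cite{BDZ}. The onset of unbounded motion in the Harper map was analyzed in \cite{JKT}, and positive metric entropy has recently been proved for the standard map at large $K$ \cite{OpenAI,Slij}. None of these theorems gives a diffusion law for a nonlinear rotation number.

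This Letter proves such a law, and determines how long it lasts, for the maps
\begin{equation}
I_{n+1}=I_n+Kf(\theta_n),\qquad \theta_{n+1}=\theta_n+c\,\alpha(I_{n+1})\quad \mbox{mod}\ 2\pi .
\label{map}
\end{equation}
The functions $f$ and $\alpha$ are $C^2$ and $2\pi$-periodic, their critical points are nondegenerate, and $f$ has zero mean. Any other period of $\alpha$ is reduced to $2\pi$ by rescaling $I$. We fix $c_0>0$ and allow $c_0\le c\le K$. Brackets denote the average over $(I_0,\theta_0)$ uniform on the torus, and
\[
S_n=\sum_{j<n}f(\theta_j)=(I_n-I_0)/K .
\]
The main results are the estimate (\ref{main}) for all transport coefficients, its optimality, and the bound (\ref{density}) on the proportion of parameters with $D=\infty$. In the derivation of (\ref{main}) we fix $0<\epsilon\le1/5$ and an integer $p\ge2$, and take $K$ large. Constants $C$ may depend on $f,\alpha,c_0,\epsilon,p$, but not on $K,c,n$.

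The limiting process will be the random walk $\theta\to\theta+c\alpha(I)$ with independent uniform $I$. Its transition operator $G$ multiplies $e^{im\theta}$ by $\mathcal G(mc)$, where
\begin{equation}
\mathcal G(t)=\frac1{2\pi}\int_0^{2\pi} e^{it\alpha(I)}dI,\qquad |\mathcal G(t)|\le C|t|^{-1/2},\qquad \bar g\equiv\sup_{|t|\ge c_0}|\mathcal G(t)|<1 .
\label{G}
\end{equation}
The first bound is the stationary phase estimate. The second follows from it because $|\mathcal G(t)|<1$ for $t\neq0$.

It is convenient to treat the two halves of (\ref{map}) alike. Put $x_{2j}=I_j$ and $x_{2j+1}=\theta_j$. Let $g_j=Kf$ and $d_j=|f'(x_j)|$ for odd $j$, and $g_j=c\alpha$ and $d_j=|\alpha'(x_j)|$ for even $j$. Write $V_j=g_j'(x_j)$ and $V_j'=g_j''(x_j)$. With $N=2n$, consider
\begin{equation}
F_j(x)\equiv x_{j+1}-x_{j-1}-g_j(x_j)=\xi_j\quad\mbox{mod}\ 2\pi,\qquad 1\le j\le N .
\label{chain}
\end{equation}
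We denote by $\langle\Phi\rangle_\xi$ the average of $\Phi(x_0,\dots,x_{N+1})$ over the solutions with uniform $(x_0,x_1)$. The true map has $\xi=0$. For every $\xi$, each pair $(x_j,x_{j+1})$ is uniformly distributed. By nondegeneracy, $d_j\le t$ has probability at most $Ct$.

The matrix $H=(\partial F_i/\partial x_j)_{1\le i,j\le N}$ is tridiagonal, with $H_{jj}=-V_j$ and $H_{j,j\pm1}=\pm1$. Suppose that $|V_jV_{j+1}|\ge16$ for $1\le j<N$, a condition of Worpitzky type for continued fractions \cite{Wall}. Define $\ell_1=V_1$, $\ell_j=V_j+1/\ell_{j-1}$ and $r_N=V_N$, $r_j=V_j+1/r_{j+1}$. By induction, $\ell_j$ and $r_j$ differ from $V_j$ by at most $|V_j|/8$. Substitution shows that $Y=H^{-1}$ is given by
\[
Y_{kk}=-\frac1{\ell_k+r_k-V_k},\qquad Y_{jk}=\frac{Y_{j+1,k}}{\ell_j}\ \ (j<k),\qquad Y_{jk}=-\frac{Y_{j-1,k}}{r_j}\ \ (j>k).
\]
Therefore
\begin{equation}
|Y_{jk}|\le\prod_{i=\min(j,k)}^{\max(j,k)}\frac2{|V_i|}.
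\label{green}
\end{equation}
Such Green matrices also enter the entropy proof of \cite{Slij}. Here they serve for an integration by parts, in the spirit of the Malliavin calculus.

Let $\Phi$ be $C^1$ and supported where the above condition holds. The change of variables $x\mapsto(x_0,x_1,F)$ preserves volume on the torus. Thus $\int\Phi\,\psi(F)\,dx=\int\langle\Phi\rangle_\xi\,\psi(\xi)\,d\xi$ for any test function $\psi$, with normalized measures. Replace $\psi$ by $\partial_k\psi$, insert $(\partial_k\psi)(F)=\sum_jY_{jk}\partial_j[\psi(F)]$, and integrate by parts. Since $\partial_jY_{jk}=V_j'Y_{jj}Y_{jk}$, we obtain
\[
\frac{\partial\langle\Phi\rangle_\xi}{\partial\xi_k}=\sum_{j=1}^N\left\langle Y_{jk}\left(\partial_j\Phi+V_j'Y_{jj}\Phi\right)\right\rangle_\xi ,
\]
and hence
\begin{equation}
\left|\frac{\partial\langle\Phi\rangle_\xi}{\partial\xi_k}\right|\le C\sum_{j=1}^N\left\langle|Y_{jk}|\left(|\partial_j\Phi|+|\Phi|/d_j\right)\right\rangle_\xi .
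\label{ibp}
\end{equation}
The support condition will be enforced by a smooth function $0\le\chi\le1$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For any $\eta>0$, the $x_j$-derivatives of $\chi(d_j/\eta)$ and $\chi(V_jV_{j\pm1}/\eta)$ are bounded by $C/d_j$.

A first consequence is a quantitative random phase approximation. Let $\|\Phi\|_{C^1}$ be the largest of the suprema of $|\Phi|$ and $|\partial_j\Phi|$. Multiply an arbitrary $C^1$ function $\Phi$ by $\prod_{j=1}^N\chi(d_j/\eta)$ with $\eta=4(c_0K)^{-1/2}$. This changes its averages by at most $Cn\eta\|\Phi\|_{C^1}$ and makes (\ref{ibp}) applicable. For odd $k$, group the factors of (\ref{green}) in pairs starting from $k$. Each pair is at most $1/4$, so
\[
\frac{|Y_{jk}|}{d_j}\le\frac{C\,2^{-|j-k|}}{Kd_j^2}\quad(j\ \mbox{odd}),\qquad
\frac{|Y_{jk}|}{d_j}\le\frac{C\,2^{-|j-k|}}{Kd_j^2d_{j'}}\quad(j\ \mbox{even}),
\]
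where $j'$ is the neighbor of $j$ on the side of $k$. Restricted to $d_j,d_{j'}\ge\eta$, both expressions have average at most $C2^{-|j-k|}(K\eta)^{-1}\ln K$. Summing over $j$ and integrating in the odd $\xi_k$ gives
\begin{equation}
|\langle\Phi\rangle-\langle\Phi\rangle_\xi|\le CnK^{-1/2}\ln K\,\|\Phi\|_{C^1}
\label{rpa}
\end{equation}
for every $\xi$ that vanishes on even sites. Averaging over uniform odd $\xi_k$ makes the actions independent, and the angles then follow the random walk $G$. However, (\ref{rpa}) is useless beyond $n\sim K^{1/2}$.

To go further we need an operator with an isolated leading eigenvalue. We regularize the dynamics with a small absorbing region and, as in \cite{RW,KF,BXY}, a weak noise. Both will be removed afterwards. Set
\begin{equation}
w_j=\chi(V_jV_{j+1}/K^\epsilon),\qquad W_n=w_0w_1\cdots w_{2n-1},\qquad \delta=\frac{K^{2\epsilon}}{Kc}.
\end{equation}
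Call the $i$th iteration \emph{bad} if $w_{2i}w_{2i+1}\ne1$, and \emph{good} otherwise. A bad iteration has probability at most $CK^\epsilon\ln K/(Kc)\le\delta$. Note that $K^{-2}\le\delta\le K^{-1/2}$.

Choose an even integer $k_0\ge\max(p,6/\epsilon)$, and put $A=2k_0+7$ and $\sigma=K^{-A}$. Let $\mathbb E$ be the average over independent $\xi_j$ with density $\varphi_\sigma(\xi)=\sigma^{-1}\varphi(\xi/\sigma)$, where $\varphi$ is smooth and supported in $[-1,1]$. On $L^2$ of the torus define
\begin{equation}
(Lu)(x_0,x_1)=\mathbb E\,[w_0w_1u(x_2,x_3)],\qquad L_s=e^{isf(x_1)}L,\qquad
Z_n(s)\equiv(1,L_s^n1)=\mathbb E\langle W_ne^{isS_n}\rangle_\xi .
\end{equation}
Here $s=Kq$, with $q$ the wave number conjugate to the action. The operator $L$ is a contraction in $L^1$, $L^2$ and $L^\infty$. On the support of $W_n$ we have $|V_j|\ge1/K$, so that $d_j\ge K^{-2}$ and $|Y_{jk}|\le2K\,2^{-|j-k|}$. Thus (\ref{ibp}) bounds the effect of the noise:
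\begin{equation}
|\mathbb E\langle W_n\Phi\rangle_\xi-\langle W_n\Phi\rangle|\le CnK^3\sigma\|\Phi\|_{C^1}.
\label{nonoise}
\end{equation}

We next show that surviving orbits cannot accumulate near the critical points, wherever they start. More precisely, there is an integer $j_1$ such that, for each fixed $j\ge j_1$,
\begin{equation}
\sup_{x_0,x_1}\mathbb E\left[w_0\cdots w_{j-1}\,\mathbf 1(d_j\le2K^{-1/10})\right]\le\frac{C}{\ln K}.
\label{spread}
\end{equation}
The argument is a growth lemma of the kind used for standard pairs \cite{BDZ}, and its constants may depend on $j$. Freeze everything except $t=\xi_1\in[-\sigma,\sigma]$, whose density is at most $C/\sigma$, and lift the $x_i(t)$ to the real line. For $d=|f'|$ and for $d=|\alpha'|$, divide the set $\{d\ge K^{-2}\}$ into $O(\ln K)$ intervals per period, called cells. We choose them so that $d$ varies by at most a factor $2$ on each cell, and the length of the cell is at most $Cd$.

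A \emph{piece of order} $i$ is a set of $t$ for which $x_2,\dots,x_i$ lie in prescribed cells, and on which $w_0\cdots w_{i-1}$ is not identically zero. On such a piece $|V_lV_{l+1}|\ge K^\epsilon/4$ for $2\le l<i$. Moreover $dx_{i+1}/dt=\ell_2\cdots\ell_i$, with the recursion restarted at $\ell_2=V_2$. By induction, every piece is an interval on which $x_{i+1}$ is monotone, with derivative constant up to a bounded factor. The length of its image under $x_{i+1}$ is called its \emph{reach}.

A piece of reach at most $1$ contains $O(\ln K)$ pieces of the next order. Take $i$ odd with $\epsilon(i-1)/2\ge A+2$, and put $j_1=i+1$. At most $(C\ln K)^i$ pieces of order $i$ have reach at most $1$ together with all their ancestors. Each has length at most $CK^{-\epsilon(i-1)/2}$, so their total length is below $\sigma/K$. Every other surviving $t$ lies in a maximal piece of order less than $j_1$ and reach greater than $1$. These maximal pieces are disjoint.

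Now let a piece of order $l$ have reach $R\ge\tau$, where $\tau\le1$. Its image meets at most $C(1+R)\ln K$ cells. The intersections shorter than $\tau'=\tau/\ln^2K$ therefore account for a fraction at most $C/\ln K$ of the piece. The remaining subpieces have $d_{l+1}\ge\tau'/C$ and reach at least $\tau'^2/C$. Start from $\tau=1$ and repeat this step at most $j$ times. We discard a fraction $C/\ln K$ and are left with $d_j\ge(\ln K)^{-C}$. This proves (\ref{spread}).

The spectral gap can now be derived. Fix integers $n_1\ge j_1/2$ and $h$ with $\bar g^{\,h}\le1/16$. Fix $n_2$ so large that $\{1,\dots,2n_2\}$ contains $h+1$ consecutive odd sites at distance at least $9A+9$ from both ends. Let $\tilde L$ be obtained from $L^{n_2}$ by replacing the weight $W_{n_2}$ with $\prod_{j=0}^{2n_2}\chi_j$, where $\chi_j=\chi(K^{1/10}d_j)$. Since $W_{n_2}=1$ on the support of this product, $L^{n_1}(L^{n_2}-\tilde L)$ preserves positivity. Its norm is at most $1$ in $L^1$ and, by (\ref{spread}), at most $C/\ln K$ in $L^\infty$. Its $L^2$ norm is therefore $o(1)$ as $K\to\infty$. With $M=n_1+n_2+1$ we have, uniformly over unit vectors $u,v$,
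\[
(v,L^Mu)=(v_1,\tilde Lu_1)+o(1),\qquad u_1=Lu,\quad v_1=(L^*)^{n_1}v .
\]
The kernel of $L$ is proportional to $w_0w_1\varphi_\sigma(F_1)\varphi_\sigma(F_2)$, so $u_1$ and $v_1$ have $C^1$ norms at most $K^{3A+2}$.

Apply (\ref{ibp}) with $N=2n_2$ and $\Phi=\bar v_1(x_0,x_1)\,u_1(x_N,x_{N+1})\prod_j\chi_j$. For odd $k$, (\ref{green}) now gives $|Y_{jk}|\le K^{-(|j-k|+1)/3}$. Since $\langle|v_1u_1|\rangle_\xi\le1$, the terms without derivatives of $u_1$ or $v_1$ sum to $O(K^{-1/3+1/10})$. Those derivatives occur only at $j=1$ and $j=N$. They contribute $O(1/K)$ when $k$ is one of the $h+1$ selected sites. At these sites we may therefore replace the weak noise by uniform noise, at a cost $o(1)$.

After this replacement the action is renewed at each selected site, and past and future communicate only through the angle. Conditioning on the first and last selected angles gives
\[
(v,L^Mu)=(\tilde v,\tilde G^h\tilde u)+o(1).
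\]
Here $\tilde u$ and $\tilde v$ are functions of $\theta$. They are conditional expectations of $u$ and $v$ times cutoffs, so their norms are at most $1$. The cutoffs equal $1$ with probability $1-o(1)$. By the Schwarz inequality, the means of $\tilde u,\tilde v$ then differ from those of $u,v$ by $o(1)$.

The operator $\tilde G$ is $G$ with a cutoff in $I$, a cutoff in $\theta$ and the weak noise inserted. The cutoff in $I$ changes it by $O(K^{-1/10})$. The other two modifications tend to the identity on each Fourier mode, while (\ref{G}) makes $G$ uniformly small on high modes. Thus $\|\tilde G-G\|=o(1)$. If $\Pi$ is the orthogonal projector on constants, we conclude that
\begin{equation}
\|L^M-\Pi\|\le\bar g^{\,h}+o(1)\le1/8 .
\label{gap}
\end{equation}

The leading resonance follows from (\ref{gap}) by Nagaev's perturbation method \cite{Nagaev}. On a complex disk $|s|\le s_0$ independent of $K$ and $c$, we have $\|L_s^M-\Pi\|\le1/6$. Integrate the resolvent of $L_s^M$ over the circles $|z-1|=1/2$ and $|z|=1/3$. The first circle gives an analytic rank one projector $\Pi_s$, which commutes with $L_s$ and satisfies $\|\Pi_s-\Pi\|\le1/2$. Let $\lambda(s)$ be the corresponding eigenvalue of $L_s$. Then $|\lambda^M-1|\le1/6$, and the second circle gives
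\begin{equation}
L_s^n=\lambda(s)^n\Pi_s+O(3^{-n/M}),\qquad Z_n(s)=(1,\Pi_s1)\,\lambda(s)^n+O(3^{-n/M}).
\label{Zn}
\end{equation}

Both $L1-1$ and $L^*1-1$ have norm at most $\delta^{1/2}$, and $1-L$ has a bounded inverse on the kernel of $\Pi_0$. Hence $\Pi_0=\Pi+O(\delta^{1/2})$, and the real number $\lambda(0)$ is close to $1$. The leading resonance $\gamma=\ln\lambda$ is thus analytic and bounded on the disk. It satisfies
\begin{equation}
\gamma(0)=O(\delta),\qquad\gamma'(0)=i\,\mathrm{tr}(f\Pi_0)=O(\delta^{1/2}).
\label{drift}
\end{equation}
The first relation follows from (\ref{Zn}) and $1-n\delta\le Z_n(0)\le1$, taken at $n=n_0\equiv\lfloor1/(2\delta)\rfloor$. The second uses $\langle f\rangle=0$.

The same expansion holds for the operator $e^{isf}G$ on the circle. Let $e^{\gamma_\infty(s)}$ be its leading eigenvalue and $Z_n^\infty$ the analogue of $Z_n$. For $n=\lceil M\ln K\rceil$, Eq.~(\ref{Zn}) gives $\lambda=Z_{n+1}/Z_n+O(K^{-1/2})$ and $|Z_n|\ge K^{-C|s|}/C$, and likewise for the random walk. At times $n$ and $n+1$, Eqs.~(\ref{rpa}) and (\ref{nonoise}) give $|Z-Z^\infty|\le CK^{C|s|-1/2}\ln^2K$. After reducing $s_0$ we obtain
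\begin{equation}
\gamma(s)=\gamma_\infty(s)+O(K^{-1/2+\epsilon}),\qquad|s|\le s_0 .
\label{resonance}
\end{equation}
The limit $\gamma_\infty$ does not depend on the regularization. Its derivatives $\kappa_p=(-i\partial_s)^p\gamma_\infty(0)$ are the cumulants of $S_n$ per unit time for the random walk. Summing the correlations of the walk gives, in terms of the Fourier coefficients of $f$,
\begin{equation}
\kappa_2=\sum_{m\ne0}|f_m|^2\,\frac{1+\mathcal G(mc)}{1-\mathcal G(mc)}\ \ge\ \frac{1-\bar g}{1+\bar g}\,\langle f^2\rangle .
\label{kappa2}
\end{equation}

We can now return to the map (\ref{map}), with neither noise nor absorption. For real $|s|\le s_0$ and $n\le n_0$, Eqs.~(\ref{nonoise}) and (\ref{Zn}) and the bound $\langle1-W_n\rangle\le n\delta$ give
\begin{equation}
\langle e^{isS_n}\rangle=(1,\Pi_s1)\,e^{n\gamma(s)}+O(3^{-n/M}+n\delta).
\label{char}
\end{equation}
Put $s=t/\sqrt{n\kappa_2}$. By (\ref{drift}) and (\ref{resonance}), the right side tends to $e^{-t^2/2}$ when $n\to\infty$ and $n\delta\to0$. As $\epsilon$ is arbitrary, this proves a central limit theorem: \emph{for every $\epsilon>0$, $S_n/\sqrt{n\kappa_2}$ converges in law to a standard Gaussian when $K,n\to\infty$ with $n\le(Kc)^{1-\epsilon}$.}

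Moments require more care, because the few absorbed orbits may travel far. Let $n\le n_0$ and $k\le k_0$. Write $\mu_k=\langle S_n^k\rangle$ and $\hat\mu_k=(-i\partial_s)^kZ_n(0)/Z_n(0)$. By (\ref{drift}), $Z_n$ is bounded on the circle $|s|=s_0/\sqrt n$. Cauchy's estimate and (\ref{nonoise}) then yield
\begin{equation}
|\hat\mu_k|\le Cn^{k/2},\qquad\langle W_nS_n^k\rangle=\hat\mu_k+O(n^{k/2+1}\delta).
\label{open}
\end{equation}
Consider the event that the iterations $i,\dots,j-1$ are all good while $|S_j-S_i|>K^\epsilon\sqrt{j-i}$. By (\ref{open}) with $k=k_0$ and the invariance of area, its probability is at most $CK^{-6}$. There are at most $K^4$ pairs $i<j\le n$, so the union of these events has probability at most $C\delta$.

Outside this union, an orbit with $b$ bad iterations consists of $b$ single steps and at most $b+1$ good runs. The Schwarz inequality gives $|S_n|\le K^\epsilon\sqrt{(2b+1)n}$. For $k\ge2$ we have $b^{k/2}\le n^{k/2-1}b$, and $\langle b\rangle\le n\delta$. Hence
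\begin{equation}
\langle(1-W_n)|S_n|^k\rangle\le CK^{k\epsilon}n^k\delta,\qquad 2\le k\le k_0 .
\label{bad}
\end{equation}
It follows that $|\mu_k-\hat\mu_k|\le CK^{k\epsilon}n^k\delta$ and $|\mu_k|,|\hat\mu_k|\le CK^{k\epsilon}n^{k-1}$ for $k\ge2$. Since $\mu_1=0$, the Schwarz inequality and (\ref{bad}) also give $|\hat\mu_1|\le CK^\epsilon n^{3/2}\delta$.

The cumulant $\langle S_n^p\rangle_{\rm cum}$ is $\mu_p$ plus a combination of products of two or more moments, of total order $p$. Replace each $\mu_k$ by $\hat\mu_k$. The products containing a first moment change by $O(K^\epsilon n^{p/2+1}\delta)$, and the other products by $O(K^{p\epsilon}n^{p-1}\delta)$. The cumulant of the $\hat\mu_k$ is $(-i\partial_s)^p\ln Z_n(0)$, which equals $n(-i\partial_s)^p\gamma(0)+O(1)$ by (\ref{Zn}). Using (\ref{resonance}), we find for $n\le n_0$
\begin{equation}
\langle S_n^p\rangle_{\rm cum}=n\kappa_p+\langle(1-W_n)S_n^p\rangle+O\!\left[1+nK^{-1/2+\epsilon}+K^{p\epsilon}\delta\,(n^{p/2+1}+n^{p-1})\right].
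\label{fine}
\end{equation}
For $n>n_0$, split the orbit into blocks of length at most $n_0$. Minkowski's inequality with (\ref{open}) and (\ref{bad}) gives $\langle|S_n|^p\rangle\le CK^{p\epsilon}n^p\delta$. The same bound then holds for the cumulant, and also for $n|\kappa_p|$.

Combining the two ranges and renaming $\epsilon$, we arrive at the transport law. \emph{For every $p\ge2$ and $\epsilon>0$, all sufficiently large $K$, all $c\in[c_0,K]$ and all $n\ge1$,}
\begin{equation}
\boxed{\ \left|\frac{\langle(I_n-I_0)^p\rangle_{\rm cum}}{nK^p}-\kappa_p\right|\le C\left(\frac1n+K^{-1/2+\epsilon}+K^\epsilon\,\frac{n^{p-1}}{Kc}\right).\ }
\label{main}
\end{equation}
No parameter values are excluded. For $p=2$, let $D_n=\langle(I_n-I_0)^2\rangle/2n$, and let $D_{ql}=K^2\langle f^2\rangle/2$ be the quasilinear coefficient. Then
\begin{equation}
\frac{D_n}{D_{ql}}=1+\sum_{m\neq0}\frac{2|f_m|^2}{\langle f^2\rangle}\,\frac{\mathcal G(mc)}{1-\mathcal G(mc)}+O\!\left(\frac1n+K^{-1/2+\epsilon}+\frac{nK^\epsilon}{Kc}\right).
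\label{Dn}
\end{equation}
The main term is Eq.~(13) of \cite{V}. There it is asserted for $D=\lim_{n\to\infty}D_n$ in the limit $K\to\infty$.

Three cases show the scope of this law: (i) the linear rotation number, (ii) the Harper map $f=\alpha=\sin$ with $c$ a multiple of $2\pi$, and (iii) the Harper map with typical $c$. In case (i), $c=1$ and $\alpha(I)=I$. The derivation applies unchanged, with $d_j=1$ at even sites and $\mathcal G(m)=0$ for integers $m\ne0$. It gives quasilinear Gaussian transport up to time $K^{1-\epsilon}$, a range for which no optimality is claimed. In the other two cases the main term of (\ref{Dn}) is $[1+J_0(c)]/[1-J_0(c)]$, and we shall see that it cannot persist for all times.

In case (ii), let $0<X<K$ be an odd multiple of $\pi$. Define $\theta_*$ by $K\sin\theta_*=X$ and $a\equiv K\cos\theta_*>0$. Write $\theta=\theta_*+v$, and $I=\mp\pi/2+u$ modulo $2\pi$ at even and odd times respectively. The map becomes
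\[
u'=u+a\sin v-X(1-\cos v),\qquad v'=v\mp c(1-\cos u').
\]
Rescale by $u=\zeta y/(ac)$ and $v=\zeta^2z/(a^2c)$, with $\zeta$ small. The kick becomes $y\to y+\zeta z+O(\zeta^3)$. The two angular shears become $z\to z\mp[y^2/2+O(\zeta^2)]$, and they are exact inverses of each other. Two iterations therefore agree, up to $O(\zeta^2)$, with the time-$\zeta$ flow of
\begin{equation}
\mathcal H=\tfrac12z^2+\tfrac12\left(z-\tfrac12y^2\right)^2=\left(z-\tfrac14y^2\right)^2+\tfrac1{16}y^4 .
\end{equation}
These estimates hold on bounded complex domains. They are uniform in the parameters if $a\ge1$ and $a^3c\ge X$.

The level curves of $\mathcal H$ are closed and enclose an area $J\propto\mathcal H^{3/4}$, so their frequency is $\omega\propto J^{1/3}$. Moser's small twist theorem \cite{Moser} concerns analytic maps $(\phi,J)\mapsto(\phi+\zeta\omega(J),J)+O(\zeta^2)$ of an annulus, with $\omega'\ne0$, such that every encircling curve meets its image. It provides an encircling invariant curve for $\zeta\le\zeta_0$, where $\zeta_0$ depends only on $\omega$ and on the analytic bounds. The intersection property holds here because the map preserves area and fixes the origin. The interior of the invariant curve is an island of area at least $\zeta_0^3/(Ca^3c^2)$. On it, $I_n-I_0=nX+u_n-u_0\ge nX/2$.

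Taking $X=\pi$, we conclude that \emph{$D=\infty$ for every $K>\pi$ when $c$ is a positive multiple of $2\pi$.} Next take any odd multiple $X\ge c$ of $\pi$, and set $a=(X/c)^{1/3}$ and $K=\sqrt{X^2+a^2}$. Then $\zeta_0$ is an absolute constant, and
\begin{equation}
\frac{D_n}{D_{ql}}\ge\frac{n}{C\,Kc}\qquad\mbox{for all }n\ge1 .
\label{lower}
\end{equation}
Thus the last error term of (\ref{Dn}) is attained up to the factor $K^\epsilon$, both at fixed $c$ and for $c$ as large as $K$. The lifetime $Kc$ cannot be improved for the class (\ref{map}), although individual maps may diffuse normally for longer.

Case (iii) raises the question of how often $D$ is infinite. The familiar period-one accelerator modes of the standard map occupy windows of $K$ of width $O(1/K)$ near multiples of $2\pi$ \cite{Chirikov}, a set of zero density. The Harper map has a much richer family, owing to its symmetry. (Symmetry is also known to produce abundant islands in slow separatrix crossing \cite{NST}.) Let $c>0$ not be a multiple of $\pi$. For positive integers $k,l$ with $k+l$ odd, and $\Delta$ slightly below $c$, set
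\begin{equation}
K^2=E_{kl}(\Delta)\equiv\frac{\pi^2k^2}{\cos^2(\Delta/2)}+\frac{\pi^2l^2}{\sin^2(\Delta/2)} .
\label{Ekl}
\end{equation}
Choose $\phi$ with $K\sin\phi=\pi k/\cos(\Delta/2)$ and $K\cos\phi=\pi l/\sin(\Delta/2)$. Put $\theta_{0,1}=\phi\mp\Delta/2$ and $c\sin I_1=\Delta$. The two kicks $K\sin\theta_{0,1}=\pi(k\mp l)$ are odd multiples of $\pi$, so each reverses the sign of $\sin I$. This is an orbit of period two on the torus, and it gains $2\pi k$ in action per period. Multiplying its four shear matrices gives the trace $2-\tau$, where
\begin{equation}
\tau=(c^2-\Delta^2)P,\qquad P=K^2\cos\theta_0\cos\theta_1=\pi^2\left(l^2\cot^2\frac\Delta2-k^2\tan^2\frac\Delta2\right)=-\frac{\sin\Delta}2\,E_{kl}'(\Delta).
\label{trace}
\end{equation}

Write $E_{kl}=E_{kl}(c)$, and suppose that $P\ge\beta E_{kl}$ at $\Delta=c$ for a fixed $\beta>0$. For $c-\Delta=O(1/E_{kl})$, Eq.~(\ref{trace}) gives $d\tau/d(K^2)=c\sin c\,[1+O(1/E_{kl})]$. The orbit is elliptic when $0<\tau<4$. This is a window of $K^2$ adjacent to $E_{kl}$, on the side given by the sign of $\sin c$, and its length tends to
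\[
\Lambda=\frac4{c\,|\sin c|}.
\]
Since $\tau$ has nonzero derivative, the rotation number is Diophantine for almost every $K$ in the window. By Herman's last geometric theorem, a Diophantine elliptic fixed point of a smooth area-preserving map of the plane is stable, with no twist assumption \cite{FK}. A whole neighborhood of the orbit is then accelerated, and $D=\infty$.

The numbers $E_{kl}$ are Dirichlet eigenvalues of a rectangle with sides $|\cos(c/2)|$ and $|\sin(c/2)|$, so their statistics are accessible. Let $\bar c$ be the distance from $c$ to $2\pi\mathbb Z$. The points $(\pi k/|\cos(c/2)|,\pi l/|\sin(c/2)|)$ with $k+l$ odd have density $|\sin c|/4\pi^2$. In the first quadrant, the condition $P>0$ selects a sector of opening $(\pi-\bar c)/2$. The number of levels $E_{kl}\le E$ in this sector is therefore asymptotic to $\nu E$, with
\[
\nu=\frac{(\pi-\bar c)\,|\sin c|}{16\pi^2}.
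\]
Attach a window of length exactly $\Lambda$ to each of these levels, and let $\mathcal N$ be the number of windows covering a given value of $K^2$. Its asymptotic mean is $\nu\Lambda$. Letting $\beta\to0$ shows that $D=\infty$ wherever $\mathcal N\ge1$, apart from a set of zero density.

Overlaps of windows are controlled by Theorem 1.3 of Eskin, Margulis and Mozes \cite{EMM}, which reads as follows. Let $Q$ be a quadratic form of signature $(2,2)$. Suppose there is an exponent $\varrho$ such that $\|Q-Q'/t\|>t^{-\varrho}$ for all integral forms $Q'$ and real $t\ge2$. Let $\Omega$ be a star-shaped domain with positive continuous radial function. Then the number of integer points of $T\Omega$ outside the isotropic subspaces, with $Q$ in a given bounded open interval, is asymptotic to the corresponding volume as $T\to\infty$.

Take $Q$ proportional to $E_{kl}-E_{k'l'}$. The hypothesis holds if $\tan^2(c/2)$, or equivalently $\cos c$, is neither rational nor a Liouville number. It then holds on sublattices of finite index as well, and distinct pairs $(k,l)$ give distinct levels. We impose the parity conditions by inclusion and exclusion of the even sublattices. We approximate the product of the two truncated sectors from outside by domains $\Omega$. It follows that the number of ordered pairs of distinct levels below $E$, with difference in an interval of length $\ell$, is at most $[\nu^2\ell+o(1)]E$.

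Two windows overlap in length $\max(\Lambda-|E_{kl}-E_{k'l'}|,0)$. The mean of $\mathcal N^2$ is therefore asymptotically at most $\nu\Lambda+(\nu\Lambda)^2$. By the Schwarz inequality, the set $\{\mathcal N\ge1\}$ has lower density at least $\nu\Lambda/(1+\nu\Lambda)$. An integration by parts transfers this bound from the variable $K^2$ to $K$. \emph{Thus, if $\cos c$ is neither rational nor Liouville, the Harper map satisfies}
\begin{equation}
\boxed{\ \liminf_{K_0\to\infty}\frac{\mathrm{meas}\{0<K<K_0:\ D=\infty\}}{K_0}\ \ge\ \frac{\pi-\bar c}{\pi-\bar c+4\pi^2c}\,.\ }
\label{density}
\end{equation}
The condition holds for almost every $c$. It also holds for every rational $c>0$, because $e^{ic}$ is then transcendental and algebraically independent of every Liouville number \cite{Mahler}. The bound exceeds $1\%$ at the value $c=5.5$ used in \cite{V}, and $88\%$ at $c=0.01$. For the uniform ensemble, the limit $\lim_{K\to\infty}D/D_{ql}$ proposed in \cite{V} is therefore not recovered even after a set of $K$ of zero density is discarded. The angular memory effect is real, and (\ref{Dn}) gives the times at which it is seen.

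The higher-order coefficients have shorter lifetimes. By (\ref{main}), the coefficient of order $p$ takes its normal value $K^p\kappa_p/p!$, up to $o(K^p)$, for $1\ll n\le(Kc)^{1/(p-1)-\epsilon}$. To see that this is optimal for even $p\ge4$, take the parameters of (\ref{lower}). On the island $|V_jV_{j+1}|\le(a+X|v|)\,c|u|\le C$, so $W_n=0$ there. Hence
\[
\langle(1-W_n)S_n^p\rangle\ge\frac{n^p}{C\,Kc}.
\]
Let $n\sim(Kc)^\rho$ with $1/(p-1)<\rho<1$, and choose $\epsilon$ small. This term then dominates all the others in (\ref{fine}), and $\langle S_n^p\rangle_{\rm cum}/n\to\infty$.

As an example, consider the Burnett coefficient $B=K^4\kappa_4/24$, which was studied formally in \cite{VS}. For the Harper map put $\mathcal G_m=J_0(mc)$ and $R_m=(1+\mathcal G_m)/(1-\mathcal G_m)$. For the random walk, the joint cumulant of four sines separated by successive time gaps $i,j,l\ge0$ is $\mathcal G_1^{\,i+l}(\mathcal G_2^{\,j}/8-\mathcal G_1^{\,2j}/2)$. Summing $\mathcal G_1^{\,i+l}$ over $i,l$ and over the orderings of the four times gives $6R_1^2$ for $j\ge1$, and $R_1(3R_1-2)$ for $j=0$. The remaining geometric sums yield
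\begin{equation}
B=\frac{K^4}{64}\,R_1^2\,(R_2-2R_1).
\end{equation}
This value holds up to time $(Kc)^{1/3-\epsilon}$. Between that scale and $(Kc)^{1-\epsilon}$, the fourth cumulant can already be dominated by accelerator modes, while the variance remains diffusive and the limit law remains Gaussian.

\end{document}
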